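\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,fullpage}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand\E{\mathbb E}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\LL{\mathcal L}
\newcommand\dd{\,\mathrm d}
\newcommand\tm{\widetilde m}

\title{The joint distribution of the largest prime factor and the number of prime factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Psi_k(x,y)$ count the integers up to $x$ that have no prime factor exceeding $y$ and have exactly $k$ prime factors, counted with multiplicity. We obtain asymptotic formulas for $\Psi_k(x,y)$ that together cover all $x$, $y$ and $k$. Put $u=\log(x/2^k)/\log(y/2)$. For $u\ge(\log\log\log y)^{13}$, a single saddle point formula holds uniformly in $k$. For smaller $u$ we give a formula in terms of multiple logarithmic integrals and the Euler product of Lichtman's dissected Mertens theorem. As an application, we show that the phase transition at $k=2\log\log x$, known for unrestricted integers, persists among smooth numbers. It is Gaussian, and it occurs at $k\sim u+2\log\log y$.
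\end{abstract}

\maketitle

\section{Introduction}

Two statistics lie at the center of the anatomy of integers: the number $\Omega(n)$ of prime factors of $n$, counted with multiplicity, and the largest prime factor $P^+(n)$. Taken separately, each is understood in every range. Write $\log_j$ for the $j$-fold iterated logarithm. The number of $n\le x$ with $\Omega(n)=k$ was estimated by Sathe and Selberg \cite{Sa,Se} for $k\le(2-\epsilon)\log_2x$, by Nicolas \cite{Ni} for $k\ge(2+\epsilon)\log_2x$, and uniformly across the transition by Balazard, Delange and Nicolas \cite{BDN}. The study of the number of $n\le x$ with $P^+(n)\le y$ began with Dickman \cite{Di}, and the saddle point formula of Hildebrand and Tenenbaum \cite{HT86} extended it to all $x$ and $y$.

The joint distribution of the two statistics is described by
\[\Psi_k(x,y)\coloneqq\#\{n\le x: P^+(n)\le y,\ \Omega(n)=k\}.\]
In particular, exactly $\Psi_{k-1}(x/p,p)$ integers $n\le x$ have $P^+(n)=p$ and $\Omega(n)=k$. Alladi \cite{Al87}, Hensley \cite{He} and Hildebrand \cite{Hi87} showed, in overlapping ranges of $y$, that the number of prime factors of a smooth number is normally distributed, and their work includes local estimates for $k$ near the mean. See \cite{Me} for a summary of these ranges, and \cite[\S4]{Ch} for a recent upper bound for squarefree $n$ when $k\ll\log_2y$. We know of no earlier asymptotic formula that is uniform in $x$, $y$ and $k$.

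Smooth numbers with a given number of prime factors are also one of the two ingredients in the work of McNew, Pollack and Singha Roy \cite{MPS} on intermediate prime factors. There the size of the smooth number plays no role, and the quantity required is the ``dissected'' Mertens sum
\begin{equation}\label{eq:mertens}
\sum_{\substack{P^+(n)\le y\\ \Omega(n)=k}}\frac1n .
\end{equation}
This was estimated by Lichtman \cite{Li} for $k\le(2-\epsilon)\log_2y$, in \cite{MPS} for a wide range of larger $k$, and by Rotg\'e \cite{Ro} for all $k$. It changes behavior at $k=2\log_2y$, where the powers of $2$ take over, and this causes the phase transition found in \cite{MPS} in the distribution of the middle prime factor. Here we impose the size condition $n\le x$ and solve the resulting counting problem in all ranges.

\section{Results}

Let $y\ge3$ and $x\ge2^k$. Since $2^k$ is the least integer with $k$ prime factors, the natural parameters are
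\[X\coloneqq\frac x{2^k},\quad L\coloneqq\log X,\quad \Lambda\coloneqq\log\frac y2,\quad u\coloneqq\frac L\Lambda,\quad \bar u\coloneqq\min\Big\{u,\frac y{\log y}\Big\}.\]
If $u\ge k$ then $x\ge y^k$, and $\Psi_k(x,y)=\binom{\pi(y)+k-1}{k}$. If $u<1$, then $y$ may be lowered to $2X$ without changing the count. So the range of interest is $1\le u\le k$. Throughout, $y_0$ is a sufficiently large absolute constant.

To state the main theorem we need some notation. Let $\alpha,\beta\ge0$, not both zero. For odd primes $p\le y$ put
\[\lambda_p\coloneqq\log\frac p2,\qquad q_p\coloneqq e^{-\alpha\lambda_p-\beta},\qquad v_p\coloneqq\frac{q_p}{(1-q_p)^2},\]
and let
\[Z(\alpha,\beta)\coloneqq X^\alpha e^{\beta k}\prod_{2<p\le y}(1-q_p)^{-1}.\]
This is Rankin's upper bound for $\Psi_k(x,y)$. It is strictly log-convex and tends to infinity at the origin and at infinity, so it has a unique minimum on the quadrant $\alpha,\beta\ge0$. We call the minimizing pair the \textsf{saddle point}. It may lie on either axis.

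Let $G_p$ be independent random variables with $\mathbb P(G_p=j)=(1-q_p)q_p^j$ for $j\ge0$. Put $S\coloneqq\sum\lambda_pG_p$ and $K\coloneqq\sum G_p$. Their means and variances are
\[\bar S=\sum\frac{\lambda_pq_p}{1-q_p},\qquad \bar K=\sum\frac{q_p}{1-q_p},\qquad \sigma_S^2=\sum v_p\lambda_p^2,\qquad \sigma_K^2=\sum v_p.\]
Set
\[b\coloneqq\frac1{\sigma_K^{2}}\sum v_p\lambda_p,\qquad \sigma^2\coloneqq\sum v_p(\lambda_p-b)^2,\qquad V\coloneqq\frac{\sigma^2\sigma_K^2}{\sigma_S^2},\qquad g_0\coloneqq\frac1{2\pi\sigma\sigma_K}.\]
The normal density with the same mean and covariance as $(S,K)$ is
\[g(r,j)\coloneqq g_0\exp\Big(-\frac{(j-\bar K)^2}{2\sigma_K^2}-\frac{(r-r_j)^2}{2\sigma^2}\Big),\qquad r_j\coloneqq\bar S+b(j-\bar K).\]
Its two conditional variances are $\sigma^2$ and $V$. Finally, define
\[\Theta(\alpha,\beta)\coloneqq\sum_{j\in\Z,\ j\le k}\ \int_{-\infty}^Le^{-\alpha(L-r)-\beta(k-j)}g(r,j)\dd r,\qquad R\coloneqq\frac{\log^6(\bar u\log_2y)}{\sqrt{\bar u}}.\]

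\begin{theorem}\label{thm:saddle}
Uniformly for $y\ge y_0$ and $(\log_3y)^{13}\le u\le k$, we have
\[\Psi_k(x,y)=(1+O(R))\,Z(\alpha,\beta)\,\Theta(\alpha,\beta),\]
where $(\alpha,\beta)$ is the saddle point.
\end{theorem}

In this range $R\to0$ uniformly as $y\to\infty$. The formula describes three phases and the passages between them. When $\alpha=0$, the condition $n\le x$ is a mild one. When $\beta=0$, surplus prime factors are absorbed by the prime $2$. Between these the formula takes a classical shape.

\begin{corollary}\label{cor:classical}
Suppose in Theorem \ref{thm:saddle} that $\alpha,\beta>0$, and put $z\coloneqq2^\alpha e^{-\beta}$. Then
\[\Psi_k(x,y)=\Big(1+O\Big(R+\frac1{\alpha\sigma}+\min\Big\{e^{-\beta},\frac1{\beta^2V}\Big\}\Big)\Big)\frac{x^\alpha z^{-k}}{2\pi\alpha\sigma\sigma_K}\prod_{p\le y}\Big(1-\frac z{p^\alpha}\Big)^{-1}.\]
\end{corollary}

For small $u$ the Euler product that governs \eqref{eq:mertens} reappears. Define the numbers $\eta_j$ by
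\[\eta(z)\coloneqq e^{\gamma z}\prod_p\Big(1-\frac1p\Big)^z\Big(1-\frac zp\Big)^{-1}=\sum_{j\ge0}\eta_jz^j\qquad(|z|<2),\]
and let
\[I_\ell(t,y)\coloneqq\int_{\substack{e<t_1,\dots,t_\ell\le y\\ t_1\cdots t_\ell\le t}}\frac{\mathrm dt_1\cdots\mathrm dt_\ell}{\log t_1\cdots\log t_\ell}.\]

\begin{theorem}\label{thm:small}
Uniformly for $y\ge y_0$ and $1\le u\le\min\{k,\sqrt{\log_2y}\}$, we have
\[\Psi_k(x,y)=\Big(1+O\Big(\frac{\log_3y}{\log_2y}\Big)\Big)\sum_{\ell=1}^k2^{k-\ell}\eta_{k-\ell}\,\frac{I_\ell(x/2^{k-\ell},y)}{\ell!}.\]
\end{theorem}

The ranges of the two theorems overlap, and between them they cover $1\le u\le k$ for all $y\ge y_0$. The case $u=1$ is the problem of Sathe, Selberg and Nicolas. The case of bounded $y$ is elementary. By \eqref{eq:halve} below, $\Psi_k(x,y)$ counts the lattice points in the polytope
\[\Big\{(t_p)_{2<p\le y}:\ t_p\ge0,\ \sum\lambda_pt_p\le L,\ \sum t_p\le k\Big\}.\]
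This contains a ball of radius $\gg_yu$, so the count is $1+O_y(1/u)$ times the volume. Thus we have an asymptotic formula whenever $\Psi_k(x,y)\to\infty$.

Our last result locates the phase transition. Let $\alpha_0>0$ be the solution of
\[\sum_{2<p\le y}\frac{\log(p/2)}{(p/2)^{\alpha_0}-1}=\log X,\qquad\text{and put}\qquad k_0\coloneqq\sum_{2<p\le y}\frac1{(p/2)^{\alpha_0}-1}.\]

\begin{theorem}\label{thm:phase}
Uniformly for $y\ge y_0$, $u\ge(\log_3y)^{13}$ and $k\ge0$, we have
\[\Psi_k(x,y)=\Big(\Phi\Big(\frac{k-k_0}{\sqrt V}\Big)+O(R)\Big)\frac{X^{\alpha_0}}{\alpha_0\sigma_S\sqrt{2\pi}}\prod_{2<p\le y}\Big(1-\Big(\frac2p\Big)^{\alpha_0}\Big)^{-1},\]
where $\Phi$ is the standard normal distribution function and $\sigma_S$, $V$ are evaluated at $(\alpha_0,0)$. Moreover,
\[k_0=u+2\log_2y+O(u/\log\bar u).\]
\end{theorem}

Of the integers counted by $\Psi_k(x,y)$, exactly $\Psi_{k-i}(x/2^i,y)$ are divisible by $2^i$, and this count has the same value of $X$. So once $(k-k_0)/\sqrt V\to\infty$, the exponent of $2$ in these integers is asymptotically normal with mean $k-k_0$ and variance $V$.

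Several ideas in the proofs come from earlier work. Removing the power of $2$ is the device used for large $k$ in \cite{Ni}. Geometric variables are the standard model for smooth numbers \cite{BT}, and a saddle point method in two variables was applied to the number of distinct prime factors in \cite{HT88}. Our weight $J$ in \S\ref{sec:llt} is a probabilistic form of the identity of Chebyshev exploited in \cite{Hi86}. The main difficulty here is uniformity: the covariance matrix of $(S,K)$ can be almost singular, the saddle point can reach the boundary, and $\sigma$ can be far larger than any power of $\bar u$.

\subsection*{Notation and conventions:} Implied constants are absolute unless indicated. We write $T\coloneqq\log_2y$. Sums over $p$ with no stated range are over the odd primes $p\le y$. For odd $m$ we put $\tm\coloneqq m/2^{\Omega(m)}$. Writing $n=2^k\tm$, where $m$ is the odd part of $n$, gives
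\begin{equation}\label{eq:halve}
\Psi_k(x,y)=\#\{m\text{ odd}:P^+(m)\le y,\ \tm\le X,\ \Omega(m)\le k\}.
\end{equation}

\section{Technical Preparation}

From prime number theory we use only the prime number theorem with the classical error term and the Brun--Titchmarsh inequality. We also need two tools from Fourier analysis.

\begin{lemma}[{\cite[Chapter V, Lemma 1]{Pe}}]\label{lem:esseen}
Let $Y_1,\dots,Y_n$ be independent real random variables of mean zero. Put $Q=\sum\E Y_i^2$, and suppose that $\sum\E|Y_i|^3\le\varepsilon Q^{3/2}$. If $\sqrt Q\le1/(4\varepsilon)$, then
\[\big|\E e^{i(Y_1+\dots+Y_n)}-e^{-Q/2}\big|\le16\varepsilon Q^{3/2}e^{-Q/3}.\]
\end{lemma}

\begin{lemma}\label{lem:selberg}
Let $\mu$ be a finite positive measure on $\R$, and let $f$ be integrable with $0\le f\le M$. Let $\Delta>0$, and put $\delta=\int_{-\Delta}^\Delta|\widehat\mu(t)-\widehat f(t)|\dd t$. Then for every bounded interval $I$,
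\[\mu(I)-\int_If\ll\delta\Big(|I|+\frac1\Delta\Big)+\frac M\Delta.\]
\end{lemma}

\begin{proof}
The Beurling--Selberg functions \cite{Va} satisfy $F^-\le1_I\le F^+$ and $\int(F^+-F^-)\ll1/\Delta$, and their Fourier transforms are supported in $[-\Delta,\Delta]$. These transforms are $O(|I|+1/\Delta)$, so $\int F^\pm\dd\mu-\int F^\pm f\ll\delta(|I|+1/\Delta)$. Also $\int(F^+-F^-)f\ll M/\Delta$.
\end{proof}

Let $e_j(A)\coloneqq\sum_{0\le i\le j}A^i/i!$. For $A,B\ge0$, the binomial theorem gives
\begin{equation}\label{eq:e1}
e_j(A+B)=\sum_{\ell=0}^j\frac{B^\ell}{\ell!}e_{j-\ell}(A)\le e^Be_j(A).
\end{equation}
For $j\ge1$ and $0<B\le A$ we also have
\begin{equation}\label{eq:e2}
e_j(A)\le(1+A)e_{j-1}(A),\qquad\frac{e_j(B)}{e_j(A)}\le\frac{1+B}{1+A}.
\end{equation}
The second inequality holds because its left side is a weighted average of the decreasing terms $(B/A)^i$, $i\le j$, and so decreases with $j$. We conclude this section with a crude form of the dissected Mertens theorem.

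\begin{lemma}\label{lem:mertens}
Uniformly for $t\ge16$ and $j\ge0$,
\[\sum_{\substack{m\text{ odd},\ P^+(m)\le t\\ \Omega(m)\le j}}\frac1\tm\asymp e_j(2\log_2t).\]
There is an absolute constant $C$ such that the terms with $\tm\le t^C$ contribute at least half of this sum.
\end{lemma}

\begin{proof}
The product $\prod_{2<p\le t}(1-2z/p)^{-1}$ equals $\exp(z\sum_{2<p\le t}2/p)$ times a power series with constant term $1$ and nonnegative coefficients of bounded sum. The first claim now follows from \eqref{eq:e1}. The set of summation is closed under taking divisors, so the mean of $\log\tm$ with weights $1/\tm$ is at most $\sum_{2<p\le t}\lambda_p\sum_{i\ge1}(2/p)^i\ll\log t$. Markov's inequality gives the second claim.
\end{proof}

\section{The saddle point}\label{sec:saddle}

Until the end of \S\ref{sec:phase} we assume that $y\ge y_0$ and $u\ge(\log T)^{13}$. By \eqref{eq:halve}, for every pair $(\alpha,\beta)$,
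\begin{equation}\label{eq:tilt}
\Psi_k(x,y)=Z(\alpha,\beta)\,\E W,\qquad W\coloneqq e^{-\alpha(L-S)-\beta(k-K)}1_{S\le L}1_{K\le k}.
\end{equation}
At the saddle point, the conditions for a minimum on the quadrant are
\begin{equation}\label{eq:kkt}
\bar S\le L,\qquad\bar K\le k,\qquad\alpha(L-\bar S)=\beta(k-\bar K)=0.
\end{equation}
Call $(\alpha,\beta)$ \textsf{admissible} if either $\alpha>0$ and $\bar S=L$, or $\alpha=0$ and $\bar K\ge u$. The saddle point is admissible when $k\ge u$, and so is $(\alpha_0,0)$. We fix an admissible pair.

Put $\xi\coloneqq(1-\alpha)\Lambda$. Then $\xi\ge10$. Indeed, otherwise $\alpha>1/2$ and $q_p\le\min\{2e^{10}/p,\sqrt{2/3}\}$, which gives $u\Lambda=\bar S\ll\Lambda$, a contradiction. Define
\[h\coloneqq\frac1{1-\alpha}=\frac\Lambda\xi,\qquad d_p\coloneqq\frac{\Lambda-\lambda_p}h,\qquad H\coloneqq\frac{e^{\xi-\beta}}\xi,\qquad s\coloneqq\frac1{1-e^{-\alpha\Lambda-\beta}},\qquad\LL\coloneqq\log(HT).\]
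Thus $1\le h\le\Lambda/10$, $H\le y$, and
\[q_p=2\xi He^{-d_p}/p.\]
Call $p$ a \textsf{top} prime if $d_p\le1$, and a \textsf{low} prime if $\lambda_p<\Lambda/2$. The top primes have $\sum1/p\asymp1/\xi$. The primes with $i\le d_p<i+1$ have $\sum\lambda_p/p\ll h$, and those among them that are not low have $\sum1/p\ll1/\xi$. The low primes have $d_p>\xi/2$ and $\sum1/p\ll T$. It follows that
\begin{equation}\label{eq:top}
\sum_{p\text{ top}}q_p\asymp H,\qquad\sum q_p\lambda_p\ll H\Lambda,
\end{equation}
and that for $D\ge0$,
\begin{equation}\label{eq:tail}
\sum_{\substack{d_p\ge D\\ p\text{ not low}}}q_p(1+d_p)^3\ll He^{-D/2},\qquad\sum_{\substack{d_p\ge D\\ p\text{ low}}}q_p(1+d_p)^3\ll HTe^{-D/2-\xi/10}.
\end{equation}
Since $\lambda_p/\Lambda\le(\alpha\lambda_p+\beta)/(\alpha\Lambda+\beta)\le1$ and $1-e^{-t}$ is concave,
\begin{equation}\label{eq:s}
s\le(1-q_p)^{-1}\le s\Lambda/\lambda_p.
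\end{equation}
We distinguish two cases.
\begin{enumerate}
\item[(A)] $\max\{\alpha,\beta\}\ge1/2$. Here $q_p\le\sqrt{2/3}$ for all $p$, and $s\asymp1$.
\item[(B)] $\max\{\alpha,\beta\}<1/2$. Here $\xi>\Lambda/2$, and so $\Lambda\ll\log H$.
\end{enumerate}
In both cases,
\begin{equation}\label{eq:v}
(1-q_p)^{-1}\ll s\LL,\qquad s^2q_p\le v_p\ll s^2\LL^2q_p.
\end{equation}

\begin{lemma}\label{lem:H}
We have $H\gg\bar u$. Consequently $\LL\ll H^{1/13}$ and $\LL^6/\sqrt H\ll R$.
\end{lemma}

\begin{proof}
If $\alpha=0$, all the $q_p$ equal $e^{-\beta}$. The condition $\bar K\ge u$ gives $e^{-\beta}\gg\min\{1,u/\pi(y)\}$, while $H\asymp e^{-\beta}\pi(y)$. Now let $\alpha>0$, so that $\bar S=u\Lambda$. In case (A), \eqref{eq:top} gives $u\ll H$. In case (B) with $s<2$, \eqref{eq:s} and \eqref{eq:tail} give $u\le s\sum q_p\ll H$. If $s\ge2$, then $H=e^\Lambda e^{-\alpha\Lambda-\beta}/\xi\ge e^\Lambda/(2\Lambda)$. The remaining claims follow because $\bar u\ge(\log T)^{13}$ and $t^{-1/2}\log^6(tT)$ is decreasing in the relevant range.
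\end{proof}

\begin{lemma}\label{lem:spread}
There is an absolute constant $c>0$ with the following property. For real $t,\theta$ with $|t|\le\sqrt y$, the top primes satisfying
\[|\sin((t\lambda_p+\theta)/2)|\ge c\min\{1,|t|h\}\]
have $\sum q_p\gg H$.
\end{lemma}

\begin{proof}
We may assume $t\ne0$. Let $\rho>0$ be a small constant. Consider those $\lambda\in[\Lambda-h,\Lambda]$ for which $t\lambda+\theta$ is within $\rho\min\{1,|t|h\}$ of $2\pi\Z$. They are covered by $O(1+|t|h)$ intervals of length $l=2\rho\min\{1/|t|,h\}\ge y^{-2/3}$. Top primes exceed $y^{9/10}$, so by Brun--Titchmarsh those with $\lambda_p$ in one such interval have $\sum1/p\ll l/\Lambda$. Their total contribution to $\sum q_p$ is therefore $O(\rho H)$. Compare this with \eqref{eq:top}.
\end{proof}

The next lemma controls the third moments in every direction, however degenerate the covariance matrix may be.

\begin{lemma}\label{lem:moments}
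For real $t,\theta$, put $\omega_p=t\lambda_p+\theta$ and $Q=\sum v_p\omega_p^2$. Then
\begin{equation}\label{eq:lyap}
\sum\frac{v_p|\omega_p|^3}{1-q_p}\ll\frac{\LL^2}{\sqrt H}\,Q^{3/2}.
\end{equation}
Moreover,
\begin{equation}\label{eq:var}
s^2Hh^2\ll\sigma^2\ll s^2\LL^4Hh^2,\qquad s^2H\ll\sigma_K^2\ll s^2\LL^2HT,\qquad\sigma_S^2\ll s^2\LL^2H\Lambda^2.
\end{equation}
If $\beta\le1$, then
\begin{equation}\label{eq:smallbeta}
\xi\ll\LL,\qquad\sigma_S\ll\LL^2\sigma,\qquad\sqrt V\gg\sqrt H/\LL^2.
\end{equation}
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:Qlow}
Q\gg s^2H\big(t^2h^2+(t\Lambda+\theta)^2\big).
\end{equation}
By homogeneity we may assume $|t|h\le1$. Then $Q\gg s^2Ht^2h^2$ by \eqref{eq:v} and Lemma \ref{lem:spread}. For top primes, $(t\Lambda+\theta)^2\le2\omega_p^2+2t^2h^2$. Summing this with weights $s^2q_p$ completes the proof of \eqref{eq:Qlow}.

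It follows that $|\omega_p|\ll(1+d_p)s^{-1}\sqrt{Q/H}$ for every $p$. By \eqref{eq:v}, the primes with $d_p\le2\LL$ contribute
\[\ll s\LL\cdot Q\cdot\LL s^{-1}\sqrt{Q/H}\]
to \eqref{eq:lyap}. By \eqref{eq:v} and \eqref{eq:tail} with $D=2\LL$, the other primes contribute $\ll\LL^3(Q/H)^{3/2}$. This proves \eqref{eq:lyap}.

The lower bounds in \eqref{eq:var} follow from \eqref{eq:Qlow}. The upper bounds for $\sigma_K$ and $\sigma_S$ follow from \eqref{eq:top}, \eqref{eq:tail} and \eqref{eq:v}. Note that $\sigma^2$ is the minimum over $\theta$ of $\sum v_p(\lambda_p+\theta)^2$. If $\xi\le10\LL$, the required bound follows from $\sigma\le\sigma_S$. If $\xi>10\LL$, then $\sigma^2\le h^2\sum v_pd_p^2\ll s^2\LL^2Hh^2$ by \eqref{eq:tail}. Finally, $\beta\le1$ gives $e^\xi/\xi\le eH$, so that $\xi\ll\LL$. The rest of \eqref{eq:smallbeta} now follows from \eqref{eq:var}.
\end{proof}

\section{A local limit theorem}\label{sec:llt}

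From now on put $\omega_p\coloneqq t(\lambda_p-b)+\theta$, so that
\[Q=\sum v_p\omega_p^2=\sigma^2t^2+\sigma_K^2\theta^2.\]
We have $\E|G_p-\E G_p|^3\ll v_p/(1-q_p)$. So by \eqref{eq:lyap} there is an $\varepsilon\asymp\LL^2/\sqrt H$, independent of $t$ and $\theta$, with
\begin{equation}\label{eq:eps}
\sum\big(\E|G_p-\E G_p|^3+v_p\big)|\omega_p|^3\le\varepsilon Q^{3/2}.
\end{equation}
By Lemma \ref{lem:H}, $\varepsilon$ is small. Set
\[\tau_1\coloneqq\min\{1/\alpha,\sigma\},\qquad\tau_2\coloneqq\min\{1+1/\beta,\sigma_K\},\qquad\Delta\coloneqq\sqrt H/\tau_1.\]
Both $\tau_i$ are at least $1$, and so $\Delta\le\sqrt H\le\sqrt y$.

When $h$ is very large, the characteristic function of $(S,K)$ decays too slowly for our purposes. We remedy this with the weight
\[J\coloneqq\begin{cases}1&\text{if }h\le HT,\\ S/L&\text{if }h>HT.\end{cases}\]
In the second case $\alpha\ge2/3$ and $s\asymp1$, and $L=\bar S\asymp H\Lambda$. Thus $\E J=1$ in both cases. Define
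\[\phi(t,\theta)\coloneqq\E\,e^{i\sum\omega_p(G_p-\E G_p)},\qquad\phi_J(t,\theta)\coloneqq\E\,Je^{i\sum\omega_p(G_p-\E G_p)}.\]

\begin{proposition}\label{prop:char}
There is a function $\mathcal E(t)\ge0$, with $\mathcal E(0)=0$ and $\int_{-\Delta}^\Delta\mathcal E(t)\dd t\ll\varepsilon g_0$, such that
\[\phi_J(t,\theta)-e^{-Q/2}\ll\varepsilon(1+Q)^{-3}+\mathcal E(t)\qquad(|t|\le\Delta,\ |\theta|\le\pi).\]
\end{proposition}

\begin{proof}
Call $t$ \textsf{remote} if $\sigma|t|>1/(40\varepsilon)$ and $|t|\Lambda>1$. We will use the identity
\begin{equation}\label{eq:modulus}
|\phi|^{-2}=\prod\big(1+4v_p\sin^2(\omega_p/2)\big).
\end{equation}

\medskip\noindent\textit{Frequencies that are not remote.} We claim that for these,
\begin{equation}\label{eq:near}
\phi-e^{-Q/2}\ll\varepsilon(1+Q)^{-4}.
\end{equation}
For $\sqrt Q\le1/(4\varepsilon)$ this follows from Lemma \ref{lem:esseen}, so suppose $\sqrt Q>1/(4\varepsilon)$.

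The primes with $|t(\lambda_p-b)|>1$ contribute at most $Q/2$ to $\sum v_p\omega_p^2$. Indeed, there are no such primes if $|t|\Lambda\le1$. Otherwise $\sigma|t|\le1/(40\varepsilon)$, and by \eqref{eq:eps} with $\theta=0$ their contribution is at most
\[(\pi+1)^2\sum v_p|t(\lambda_p-b)|^3\le(\pi+1)^2\varepsilon(\sigma|t|)^3\le Q/2.\]
The remaining primes have $|\omega_p|\le\pi+1$, and so $4\sin^2(\omega_p/2)\ge\omega_p^2/6$. Furthermore $v_p^{3/2}\le\E|G_p-\E G_p|^3$, so \eqref{eq:eps} shows that $v_p\omega_p^2\le\varepsilon^{2/3}Q$ for every $p$. By \eqref{eq:modulus} and the concavity of the logarithm,
\[\log|\phi|^{-2}\ge\tfrac12\varepsilon^{-2/3}\log(1+\varepsilon^{2/3}Q/6)\ge10\log Q.\]
Here we used that $\varepsilon$ is small and that $\varepsilon^{2/3}Q\gg Q^{2/3}$. Hence $|\phi|\le Q^{-5}\ll\varepsilon Q^{-4}$, which proves \eqref{eq:near}.

If $J=S/L$, then $\phi_J=\phi B/L$, where
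\[B\coloneqq\sum\frac{\lambda_pq_pe^{i\omega_p}}{1-q_pe^{i\omega_p}}.\]
The derivative of $q_pe^{i\omega}/(1-q_pe^{i\omega})$ has modulus at most $v_p$. Thus, by \eqref{eq:var},
\[|B-L|\le\sum\lambda_pv_p|\omega_p|\le\sigma_S\sqrt Q\ll\varepsilon L\sqrt Q.\]
So in both cases the proposition holds, with $\mathcal E(t)=0$, when $t$ is not remote.

\medskip\noindent\textit{Remote frequencies.} Suppose that some $t$ with $|t|\le\Delta$ is remote. We first check that $s\ll\sqrt H$. This is clear in case (A). In case (B), the inequality $\Delta>1/\Lambda$ shows that either $\alpha\Lambda>H^{-1/2}$ or $\sigma<\sqrt H\Lambda$. The former gives $s\ll\sqrt H$, and the latter gives $s\ll\Lambda\ll\LL$. Therefore \eqref{eq:var} yields
\begin{equation}\label{eq:g0}
1/g_0\le he^{O(\LL)}.
\end{equation}
For $0\le q\le1$ and $a\ge0$ we have $\log(1+qa)\ge q\log(1+a)$. Using this in \eqref{eq:modulus}, together with Lemma \ref{lem:spread} and \eqref{eq:var}, we obtain
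\[\log|\phi|^{-2}\ge\sum_{p\text{ top}}q_p\log\big(1+4s^2\sin^2(\omega_p/2)\big)\gg H\min\{1,s^2t^2h^2\}\gg\min\Big\{H,\frac{\sigma^2t^2}{\LL^4}\Big\}\gg\frac H{\LL^8}.\]
Thus $|\phi|\le\exp(-H^{1/3})$. Also $e^{-Q/2}\ll\varepsilon(1+Q)^{-3}$, since $Q\gg\varepsilon^{-2}$. If $h\le HT$, we take $\mathcal E(t)=\exp(-H^{1/3})$ for remote $t$. This is acceptable by \eqref{eq:g0}, because $h\le e^\LL$ and $\LL\ll H^{1/13}$.

Now let $h>HT$. Since $\alpha\ge2/3$,
\[B\ll e^{-\beta}\Big(\Big|\sum_{p\le y}\frac{\log p}{p^{\alpha-it}}\Big|+\sum_{p\le y}\frac1{p^\alpha}\Big).\]
By the prime number theorem and partial summation, the first sum is
\[\int_2^yr^{-\alpha+it}\dd r+O\Big(y^{1-\alpha}+(1+|t|)\int_2^y\frac{\mathrm dr}{r^\alpha\log^2r}\Big)\ll y^{1-\alpha}\Big(\frac1{|t|}+1+|t|\Big).\]
The second sum is $O(y^{1-\alpha}T)$, and $e^{-\beta}y^{1-\alpha}\asymp\xi H\asymp L/h$. So for remote $t$ we may take
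\[\mathcal E(t)=h^{-1}\exp(-H^{1/3})\big(|t|^{-1}+|t|+T\big).\]
Its integral over $1/\Lambda<|t|\le\sqrt H$ is at most $h^{-1}\exp(-H^{1/3}+O(\LL))$. This is $O(\varepsilon g_0)$ by \eqref{eq:g0}.
\end{proof}

Define two measures on $\R\times\Z$ by
\[\mu(A)\coloneqq\E\,J1_{(S,K)\in A},\qquad\mu^*(A)\coloneqq\sum_j\int1_A(r,j)g(r,j)\dd r.\]
The first is a probability measure.

\begin{lemma}\label{lem:llt}
For every integer $j$ and every bounded interval $I$,
\begin{align}
(\mu-\mu^*)(I\times\{j\})&\ll\varepsilon g_0(|I|+\tau_1),\label{eq:joint}\\
(\mu-\mu^*)(\R\times\{j\})&\ll\varepsilon g_0\sigma.\label{eq:margK}
\end{align}
If $\beta\le1$, then also
\begin{equation}\label{eq:margS}
(\mu-\mu^*)(I\times\Z)\ll\varepsilon g_0\sigma_K(|I|+\tau_1).
\end{equation}
\end{lemma}

\begin{proof}
By Fourier inversion in $\theta$, the integral of $e^{it(r-r_j)}$ over $\R\times\{j\}$ against $\mu-\mu^*$ equals
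\[\frac1{2\pi}\int_{-\pi}^\pi\phi_J(t,\theta)e^{-i\theta(j-\bar K)}\dd\theta-\frac1{2\pi}\int_\R e^{-Q/2}e^{-i\theta(j-\bar K)}\dd\theta.\]
For $|\theta|>\pi$ we have $Q\gg H$, so that $e^{-Q/2}\ll\varepsilon(1+Q)^{-3}$. Hence, by Proposition \ref{prop:char}, the difference is
\[\ll\varepsilon\sigma_K^{-1}(1+\sigma^2t^2)^{-2}+\mathcal E(t)\qquad(|t|\le\Delta).\]
Taking $t=0$ gives \eqref{eq:margK}. Lemma \ref{lem:selberg} gives \eqref{eq:joint}, since $1/\Delta\ll\varepsilon\tau_1$.

Let $\beta\le1$. The characteristic function of $S-\bar S$ under $\mu$ is $\phi_J(t,bt)$, and for $|t|\le\Delta$,
\[\phi_J(t,bt)-e^{-\sigma_S^2t^2/2}\ll\varepsilon(1+\sigma^2t^2)^{-3}+\mathcal E(t).\]
For $|bt|\le\pi$ this is immediate from Proposition \ref{prop:char}. For $|bt|>\pi$ we have $\sigma|t|>\sigma/\Lambda\gg\sqrt H/\LL$ by \eqref{eq:var} and \eqref{eq:smallbeta}. In that case both terms on the left satisfy the bound, since $|\phi_J|$ has period $2\pi$ in $\theta$.

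By Lemma \ref{lem:selberg}, $\mu(I\times\Z)$ is the integral over $I$ of the normal density with mean $\bar S$ and variance $\sigma_S^2$, up to an error $O(\varepsilon(|I|+\tau_1)/\sigma)$. The sum $\sum_jg(r,j)$ equals this density times $1+O(V^{-1/2})$, and $V^{-1/2}\ll\varepsilon$ by \eqref{eq:smallbeta}. This proves \eqref{eq:margS}.
\end{proof}

\section{Proof of Theorem \ref{thm:saddle}}

We first estimate $\E W$ with an additive error, and then bound $\Theta$ from below.

\begin{proposition}\label{prop:additive}
For every admissible pair and every $k\ge0$,
\[\E W=\Theta(\alpha,\beta)+O(\LL^2\varepsilon g_0\tau_1\tau_2).\]
\end{proposition}

\begin{proof}
Let $\psi(r)\coloneqq e^{-\alpha(L-r)}1_{r\le L}$. Let $A_j$ and $A_j^*$ be the integrals of $\psi$ over $\R\times\{j\}$ against $\mu$ and $\mu^*$. Then
\[\E JW=\sum_{j\le k}e^{-\beta(k-j)}A_j,\qquad\Theta=\sum_{j\le k}e^{-\beta(k-j)}A_j^*.\]
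Directly from the definition of $g$,
\begin{equation}\label{eq:Astar}
A_j^*\ll g_0\tau_1e^{-(j-\bar K)^2/(2\sigma_K^2)},\qquad\text{and so}\qquad\Theta\ll g_0\tau_1\tau_2.
\end{equation}

\medskip\noindent\textit{A single value of $j$.} We claim that
\begin{equation}\label{eq:Aj}
A_j-A_j^*\ll\LL\varepsilon g_0\tau_1.
\end{equation}
If $\alpha>0$, then $\psi=\int_0^\infty\alpha e^{-\alpha l}1_{[L-l,L]}\dd l$. When $\tau_1=1/\alpha$, the claim follows from this and \eqref{eq:joint}.

Suppose that $\tau_1=\sigma$, and let $I_j=[r_j-\LL\sigma,r_j+\LL\sigma]$. The $\mu^*$-measure of $(\R\setminus I_j)\times\{j\}$ is $\ll g_0\sigma e^{-\LL^2/2}$. Subtracting \eqref{eq:joint} from \eqref{eq:margK} shows that its $\mu$-measure is $\ll\LL\varepsilon g_0\sigma$. Hence $(\mu-\mu^*)(I\times\{j\})\ll\LL\varepsilon g_0\sigma$ for every interval $I$, bounded or not. Since $\psi$ is an average of indicator functions of intervals, \eqref{eq:Aj} follows.

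\medskip\noindent\textit{The sum over $j$.} If $\tau_2=1+1/\beta$, we sum \eqref{eq:Aj} with the weights $e^{-\beta(k-j)}$. Otherwise $\tau_2=\sigma_K$ and $\beta\le1$. Then
\[\sum_{j\in\Z}(A_j-A_j^*)\ll\varepsilon g_0\tau_1\sigma_K\qquad\text{if }\tau_1=1/\alpha,\]
by \eqref{eq:margS}. Let $\mathcal J=\{j:|j-\bar K|\le\LL\sigma_K\}$. By \eqref{eq:Aj} and \eqref{eq:Astar},
\[\sum_{j\in\mathcal J}|A_j-A_j^*|+\sum_{j\notin\mathcal J}A_j^*\ll\LL^2\varepsilon g_0\tau_1\sigma_K.\]
We need the same bound for $\sum_{j\notin\mathcal J}A_j$. If $\tau_1=1/\alpha$, it follows from the last two displays by subtraction. If $\tau_1=\sigma$, then $g_0\tau_1\sigma_K\asymp1$, and \eqref{eq:margK} gives
\[\sum_{j\notin\mathcal J}A_j\le1-\mu(\R\times\mathcal J)\ll\LL\varepsilon.\]
Thus in every case $\E JW=\Theta+O(\LL^2\varepsilon g_0\tau_1\tau_2)$.

\medskip\noindent\textit{Removal of $J$.} Suppose that $J=S/L$. Splitting according to whether $S\ge L-\sqrt L$, we find that
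\[0\le\E W-\E JW\le L^{-1/2}\,\E W+e^{-\alpha\sqrt L}.\]
Here $\alpha\ge2/3$ and $L\gg Hh>H^2T$. So $L^{-1/2}\ll\varepsilon$, and \eqref{eq:var} gives $g_0\ge L^{-O(1)}$. By \eqref{eq:Astar} we have $\E JW\ll g_0\tau_1\tau_2$, and so the difference is $O(\varepsilon g_0\tau_1\tau_2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:saddle}]
We show that at the saddle point
\begin{equation}\label{eq:Thetalow}
\Theta\gg g_0\tau_1\tau_2/\LL^2.
\end{equation}
With \eqref{eq:tilt} and Proposition \ref{prop:additive}, this gives a relative error $O(\LL^4\varepsilon)$, which is $O(R)$ by Lemma \ref{lem:H}.

By \eqref{eq:kkt}, we have $\psi(r)\ge1/e$ for $\bar S-\tau_1\le r\le\bar S$. If $\beta\ge1$, then $k=\bar K$ and $\tau_2\le2$, and the term $j=k$ alone gives \eqref{eq:Thetalow}.

If $\beta<1$, we use the integers $j$ with $\bar K-\tau_2/\LL^2\le j\le\bar K$. There are $\gg\tau_2/\LL^2$ of these, because either $\bar K=k$ is an integer or $\tau_2=\sigma_K\gg\sqrt H$. They satisfy $j\le k$ and $e^{-\beta(k-j)}\gg1$. Also, by \eqref{eq:smallbeta},
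\[|r_j-\bar S|\le b\sigma_K/\LL^2\le\sigma_S/\LL^2\ll\sigma.\]
So $g(r,j)\gg g_0$ for all these $r$ and $j$, and \eqref{eq:Thetalow} follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:classical}]
Here $(\bar S,\bar K)=(L,k)$, so $g(L,k-i)=g_0e^{-i^2/(2V)}$. Since $\partial g/\partial r\ll g_0/\sigma$,
\[\Theta=\frac{g_0}\alpha\sum_{i\ge0}e^{-\beta i}\Big(e^{-i^2/(2V)}+O\Big(\frac1{\alpha\sigma}\Big)\Big).\]
Now $0\le1-e^{-i^2/(2V)}\le\min\{1,i^2/V\}$, so replacing $e^{-i^2/(2V)}$ by $1$ introduces a relative error $O(\min\{e^{-\beta},1/(\beta^2V)\})$. It remains to note that $X^\alpha e^{\beta k}=x^\alpha z^{-k}$, $q_p=zp^{-\alpha}$ and $e^{-\beta}=z2^{-\alpha}$.
\end{proof}

\section{Proof of Theorem \ref{thm:phase}}\label{sec:phase}

Take $(\alpha,\beta)=(\alpha_0,0)$, so that $\bar S=L$, $\bar K=k_0$ and $H=e^\xi/\xi$. Since $\alpha s\ge1/\Lambda$, \eqref{eq:var} and \eqref{eq:smallbeta} give $\alpha\sigma\gg\sqrt H/\LL$. Thus $\tau_1=1/\alpha$ and $\tau_2=\sigma_K$, and the error in Proposition \ref{prop:additive} is
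\[\ll\frac{\LL^2\varepsilon}{\alpha\sigma}\ll\frac R{\alpha\sigma_S}.\]
As a function of $j$, $g(L-l,j)$ is $e^{-l^2/(2\sigma_S^2)}/(\sigma_S\sqrt{2\pi})$ times a normal density of variance $V$. The mean of this density is within $l\sigma_K/\sigma_S=l\sqrt V/\sigma$ of $k_0$. Hence, for $l\ge0$,
\[\sum_{j\le k}g(L-l,j)=\frac1{\sigma_S\sqrt{2\pi}}\Big(\Phi\Big(\frac{k-k_0}{\sqrt V}\Big)+O\Big(\frac1{\sqrt V}+\frac l\sigma\Big)\Big).\]
Integrating against $e^{-\alpha l}$ evaluates $\Theta$. The first assertion follows from \eqref{eq:tilt}, because $V^{-1/2}$ and $1/(\alpha\sigma)$ are both $O(R)$.

For the second assertion, write
\[k_0-u=\sum\frac{q_p}{1-q_p}\Big(1-\frac{\lambda_p}\Lambda\Big)=\frac1\xi\sum\frac{q_pd_p}{1-q_p}.\]
The top primes show that $u=\bar S/\Lambda\gg sH$. By \eqref{eq:tail} and \eqref{eq:s}, the primes that are not low contribute $\ll sH/\xi\ll u/\xi$.

For the low primes, $q_p=(2/p)e^{\xi\lambda_p/\Lambda}$. If $\alpha\ge2/3$, their contribution is
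\[\sum_{p\text{ low}}\frac2p\Big(1+O\Big(e^{\xi/2}\frac{\lambda_p}\Lambda\Big)\Big)+O(1)=2T+O(e^{\xi/2})=2T+O(u/\xi).\]
If $\alpha<2/3$, then $\xi>\Lambda/3$. Their contribution is then $\ll s\Lambda Te^{\xi/2}\ll u/\xi$, and also $T\ll u/\xi$. Since $\xi\ge\log H\gg\log\bar u$, the proof is complete. \qed

\section{Proof of Theorem \ref{thm:small}}

Write $N=\Psi_k(x,y)$, and let $F$ be the sum in the theorem. We show that $N$ and $F$ are close to the same quantity, and then bound $N$ from below. Put
\[a\coloneqq T^{10},\qquad w\coloneqq e^a,\qquad D\coloneqq T^{20},\qquad T_0\coloneqq\log\frac{\log y}a=T-\log a.\]

\medskip\noindent\textit{The primes exceeding $w$.} For $Y>0$, let $B_\ell(Y)$ count the integers up to $2^\ell Y$ that are products of $\ell$ primes from $(w,y]$. Let
\[C_\ell(Y)\coloneqq\frac1{\ell!}\int_{\substack{w<t_1,\dots,t_\ell\le y\\ t_1\cdots t_\ell\le2^\ell Y}}\frac{\mathrm dt_1\cdots\mathrm dt_\ell}{\log t_1\cdots\log t_\ell},\]
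with $B_0(Y)=C_0(Y)=1_{Y\ge1}$. Then
\begin{equation}\label{eq:BC}
\sum_\ell C_\ell(Y)\le Y\log^2y,\qquad\sum_\ell|B_\ell(Y)-C_\ell(Y)|\ll Ye^{-T^4}.
\end{equation}
The first bound holds because $C_\ell(Y)\le Y(2T_0)^\ell/\ell!$. For the second, the integers with a repeated prime factor contribute $\ll Y(\log y)^2/w$ in total. So we may count ordered $\ell$-tuples of primes with weight $1/\ell!$. Replace the sums over these primes by integrals, one at a time. By the prime number theorem, each replacement costs $\ll2^\ell Ye^{-c\sqrt a}(T_0+1)^{\ell-1}/\ell!$. Summing gives \eqref{eq:BC}.

\medskip\noindent\textit{The primes up to $w$.} The function $(1-z)\eta(2z)$ is holomorphic for $|z|<3/2$, and the numbers $2^j\eta_j$ are the partial sums of its Taylor coefficients. So $2^j\eta_j\ll1$.

Let $\nu_j$ be the measure on $[1,\infty)$ with a unit mass at $\tm$ for each odd $m$ satisfying $P^+(m)\le w$ and $\Omega(m)\le j$. Let $\kappa_i$ be the image of the measure $\prod_{l\le i}(\mathrm dt_l/\log t_l)$ on $(e,w]^i$ under the map $\prod_{l\le i}(t_l/2)$, with $\kappa_0$ the unit mass at $1$. Put $\nu_j'\coloneqq\sum_{i\le j}2^{j-i}\eta_{j-i}\kappa_i/i!$. Splitting the primes in \eqref{eq:halve}, and the variables in $I_\ell$, at $w$ gives
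\begin{equation}\label{eq:split}
N=\sum_{\ell=0}^k\int B_\ell(X/r)\dd\nu_{k-\ell}(r),\qquad F+2^k\eta_k=\sum_{\ell=0}^k\int C_\ell(X/r)\dd\nu'_{k-\ell}(r).
\end{equation}
Let $c_j$ be the coefficient of $z^j$ in $\eta(2z)a^{2z}$. For both $\nu=\nu_j$ and $\nu=\nu_j'$, we have
\begin{equation}\label{eq:nu}
\int\frac{\mathrm d\nu}r=c_j+O(e^{-T^4}),\qquad\int\frac{\mathrm d|\nu|}r\ll e_j(2\log a),\qquad\int_{r>e^D}\frac{\mathrm d|\nu|}r\ll e^{-T^9}.
\end{equation}
For $\nu_j'$ the first formula is exact, since $\int\mathrm d\kappa_i/r=(2\log a)^i$. For $\nu_j$ it follows from Cauchy's estimates and the following consequence of the prime number theorem:
\[\prod_{2<p\le w}(1-2z/p)^{-1}=(1-z)\eta(2z)a^{2z}\big(1+O(e^{-c\sqrt a})\big)\qquad(|z|\le5/4).\]
The second formula follows from Lemma \ref{lem:mertens} and the bound $2^j\eta_j\ll1$. The third follows from $\int r^{-1+1/a}\dd|\nu|\ll a^{O(1)}$.

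\medskip\noindent\textit{The case $u>k-\frac12$.} Here $k\le\sqrt T+1$ and $X>(y/2)^{k-1/2}$. Trivially,
\[N=B_k(X)+O(wy^{k-1}),\qquad F=C_k(X)+O(wy^{k-1}),\]
and $wy^{k-1}\le Xy^{-1/3}$. Since $2w\le x^{1/k}\le y$, restricting each variable to $(w,x^{1/k}]$ gives $C_k(X)\ge X(\log y)^{-k}/k!\ge Xe^{-T^2}$. The theorem now follows from \eqref{eq:BC}. From now on we assume $u\le k-\frac12$, so that $k\ge2$.

\medskip\noindent\textit{Comparison of $N$ and $F$.} Let $f_\ell$ be the $\ell$-fold convolution of $t^{-1}1_{a<t\le\log y}$, with $f_0$ the unit mass at $0$. It has total mass $T_0^\ell$. For $\ell\ge1$,
\[C_\ell(Y)=\frac{2^\ell Y}{\ell!}\int_0^\infty e^{-l}f_\ell\big(\log(2^\ell Y)-l\big)\dd l.\]
By symmetry among the $\ell$ variables,
\begin{equation}\label{eq:delay}
tf_\ell(t)=\ell\int_{[t-\log y,\,t-a)}f_{\ell-1}.
\end{equation}
In particular, $f_\ell(t)\le\ell T_0^{\ell-1}/t$. Let $M(U)$ be the mass of $f_{\ell-1}$ on $[U-2D,U]$. Then
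\[M(U)\ll D\ell T_0^{\ell-1}/U\quad(U>T^{30}),\qquad M(U)\le(20\log T)^{\ell-1}\quad(U\le T^{30}).\]
The latter bound holds because every variable must then lie in $(a,T^{30}]$.

Put $t_0=\log(2^\ell X)$, so that $t_0-\log y\ge(u-1)\Lambda\ge0$. Define
\[U_0\coloneqq\min\big\{\Lambda,\max\{T^{30},(u-1)\Lambda\}\big\},\]
and let $\delta=1$ if $(u-1)\Lambda\le T^{30}$ and $\delta=0$ otherwise. For $t,t'\in[t_0-2D,t_0]$, \eqref{eq:delay} gives
\begin{align*}
f_\ell(t)-f_\ell(t')&\ll\frac\ell\Lambda\Big(M(t_0-a)+M(t_0-\log y)+\frac{DT_0^{\ell-1}}\Lambda\Big)\\
&\ll\frac\ell\Lambda\Big(\frac{D\ell T_0^{\ell-1}}{U_0}+\delta(20\log T)^{\ell-1}\Big).
\end{align*}
The part $l>D$ of the integral for $C_\ell$ is negligible in comparison. Hence for $1\le r\le e^D$,
\[C_\ell(X/r)-\frac{C_\ell(X)}r\ll\frac X{r\Lambda}\cdot\frac{2^\ell}{(\ell-1)!}\Big(\frac{D\ell T_0^{\ell-1}}{U_0}+\delta(20\log T)^{\ell-1}\Big).\]
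We insert this in \eqref{eq:split} and sum using \eqref{eq:nu} and \eqref{eq:e1}. By \eqref{eq:BC} and \eqref{eq:nu}, an error $O(Xe^{-T^3})$ accounts for replacing $B_\ell$ by $C_\ell$, for the range $r>e^D$, for the terms $\ell=0$ and $2^k\eta_k$, and for replacing $\int\mathrm d\nu/r$ by $c_j$. We conclude that $N$ and $F$ both equal $\sum_{\ell=1}^kc_{k-\ell}C_\ell(X)$ up to an error of the size shown on the right below. Hence
\begin{equation}\label{eq:NF}
N-F\ll\frac X\Lambda\Big(\frac{T^{21}e_k(2T)}{U_0}+\delta\,e_{k-1}(60\log T)\Big).
\end{equation}

\medskip\noindent\textit{Lower bounds for $N$.} Fix a sufficiently small absolute constant $\rho\in(0,1/4)$. Let $\mathcal M_j$ be the set of odd $m$ with $P^+(m)\le y^\rho$, $\tm\le y^{1/10}$ and $\Omega(m)\le j$. By Lemma \ref{lem:mertens} and \eqref{eq:e1},
\begin{equation}\label{eq:Mj}
\sum_{m\in\mathcal M_j}\frac1\tm\gg e_j(2T).
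\end{equation}
Let $\ell=\lceil u+\frac12\rceil$, so that $2\le\ell\le k$, and take $m\in\mathcal M_{k-\ell}$. The number $\vartheta=\log(X/\tm)/(\ell\Lambda)$ lies in $[\frac13,1-\frac1{2\ell}]$. Choose $\ell-1$ primes $p_i$ with $|\lambda_{p_i}/\Lambda-\vartheta|\le1/(20\ell^2)$. The admissible primes have $\sum1/p\gg\ell^{-2}$. Then choose a last prime in $(Y,2Y]$, where $Y=X/(\tm\prod(p_i/2))$, in $\gg Y/\Lambda$ ways. All $\ell$ primes lie in $(y^{1/4},y]$. Their product with $m$ is counted in \eqref{eq:halve}, and each integer arises at most $\ell!$ times. By \eqref{eq:Mj} and \eqref{eq:e2},
\[N\gg\frac X\Lambda e_k(2T)\,(CT\ell^3)^{-\ell}\]
for an absolute constant $C$.

If $u\le2$, then $\ell\le3$ and $U_0\ge T^{30}$, so the first term in \eqref{eq:NF} is $O(N/T^6)$. If $u>2$, then $U_0=\Lambda$ and $(CT\ell^3)^\ell=\exp(O(\sqrt T\log T))$, so that term is $O(N/\sqrt\Lambda)$.

It remains to treat the second term when $\delta=1$. In this case $2X/y\le\exp(T^{30})$. By Lemma \ref{lem:mertens} and \eqref{eq:e2}, the $m\in\mathcal M_{k-1}$ with $\tm\le2X/y$ contribute
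\[\ll e_{k-1}(60\log T)\ll\frac{\log T}T\,e_{k-1}(2T)\]
to \eqref{eq:Mj}. For each other $m\in\mathcal M_{k-1}$, every prime $p\in(X/\tm,2X/\tm]$ lies in $(\sqrt y,y]$, and $mp$ is counted in \eqref{eq:halve}. Therefore $N\gg(X/\Lambda)e_{k-1}(2T)$, and the second term in \eqref{eq:NF} is $O(N\log T/T)$. This completes the proof. \qed

\section{Concluding Remarks}

We have not tried to optimize the exponent $13$ in Theorem \ref{thm:saddle}. We expect that some power of $\log_3y$ is necessary, although we have not proved this. When $k$ is small, the tilted distribution places each prime factor either very near $y$ or very far below it on the logarithmic scale. Then $S$ clusters near multiples of $\log y$, and a heuristic calculation suggests that the Gaussian approximation needs $u$ to be large compared with $(\log_3y)^2$.

Two neighboring problems are not treated here. One is the count of smooth numbers with $k$ \emph{distinct} prime factors. The other is the count of integers with $k$ prime factors, all of them large, which was studied by Alladi \cite{Al82} and is the second ingredient in \cite{MPS}. In both, the extreme range depends on the distribution of primes in very short intervals. No such difficulty arises for $\Psi_k(x,y)$, because the scale $h$ in \S\ref{sec:saddle} is always at least $1$.

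\end{document}
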